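# Robustness under local differential privacy requires interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Berrett and Yu found that the costs of local differential privacy and of Huber contamination separate in several problems, and left the high-dimensional case open. We show that separation fails for the $d$-dimensional Gaussian mean, and that interaction governs the size of the failure. We determine the non-interactive minimax rate up to absolute constants. Reaching the optimal contamination error takes $\exp(\Theta(\sqrt d))$ users without interaction and $\tilde\Theta(d^2)$ users with it. With polynomially many users, $\Theta(\log\log d)$ rounds are necessary and sufficient to come within a polylogarithmic factor of that error.

## 1. Introduction

### The problem

Write $\gamma_\mu=\mathcal N(\mu,I)$ and $\gamma=\gamma_0$. Each of $n$ users holds an independent sample from
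$$P=(1-\varepsilon)\gamma_\mu+\varepsilon G,\qquad \mu\in\mathbb R^d,\quad \|\mu\|\le\sqrt d,\quad G\text{ arbitrary}.$$
Each user releases one message through an $\alpha$-locally differentially private (LDP) channel $Q$, meaning that $Q(\cdot|x)\le e^\alpha Q(\cdot|x')$ for all $x,x'$.

An *$r$-round protocol* divides the users into $r$ groups. The channels in group $t$ may depend on public randomness and on the messages of earlier groups. Thus $r=1$ is the non-interactive model, and $r=n$, written $r=\infty$, is the sequentially interactive model of [LBY].

Let $\mathcal E_r$ be the infimum of the $\delta$ for which some $r$-round protocol achieves $\|\hat\mu-\mu\|\le\delta$ with probability at least $0.9$, for all $\mu$ and $G$. Throughout, $0<\alpha\le1$, the level $\varepsilon$ is known and at most a small absolute constant $\varepsilon_0$, and
$$N=n\alpha^2 .$$
The letters $c,C$ and the symbols $\lesssim,\asymp$ involve only absolute constants.

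### Previous results

Without privacy, the rate is $\sqrt{d/n}+\varepsilon$ [CGR]. Without contamination, the private rate is $\sqrt d\wedge d/\sqrt N$ (see [DJW, DR, ACST]).

Li, Berrett and Yu [LBY, Proposition 1] gave a general lower bound equal to the larger of the two separate costs. Here that benchmark is $d/\sqrt N+\varepsilon$. They matched their bound in four problems and asked whether private procedures can be automatically robust. They reported finding no problem in which privacy precludes robustness, and proposed high dimensions as the next case.

Separation has since been shown for univariate federated estimation with homogeneous servers, and it can fail with heterogeneous ones [NBY]. It also fails when the messages themselves are corrupted [CSU], which is a different model.

In our problem, coordinatewise estimation has contamination error $\varepsilon\sqrt d$. Robust algorithms such as [LRV, DKK16, DKK18, DKPP] do much better, and algorithms that use only statistical queries can be privatised at polynomial cost [KLNRS]. Their guarantees use at least order $\log d$ adaptive iterations. Exponential gains from interaction are known for masked parity [KLNRS], large-margin classification [DF] and pointer chasing [JMR]. To my knowledge, neither the minimax rate nor the necessity of interaction was known for robust mean estimation.

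### Results

**Theorem 1 (one round).** For all $d,n,\alpha,\varepsilon$ as above,
$$\mathcal E_1\asymp\sqrt d\wedge\left\{\frac d{\sqrt N}+\varepsilon+\Big(\frac{\varepsilon^2d^3}{N}\Big)^{1/4}+\frac{\varepsilon\sqrt d}{\log(e+N\varepsilon^2)}\right\}.$$

**Theorem 2 (unlimited rounds).**
$$\sqrt d\wedge\left\{\frac d{\sqrt N}+\varepsilon+\Big(\frac{\varepsilon^2d^2\log (2d)}{N}\Big)^{1/4}\right\}\lesssim\mathcal E_\infty\lesssim\varepsilon+\frac{d\log^C(2d)}{\sqrt N}.$$

**Theorem 3 ($r$ rounds).** For every $r\ge1$,
$$\mathcal E_r\gtrsim\frac{\varepsilon\, d^{\,5^{-r}}}{7^r\log^2(e+N)}.$$
If $N\varepsilon^2\ge(2d)^C$, then
$$\mathcal E_r\lesssim\varepsilon\big(d^{\,2^{-r/49}}+\sqrt r\big).$$

These have three consequences as $d\to\infty$.

* **The costs do not separate.** At $N=d^2/\varepsilon^2$ both separate costs are $O(\varepsilon)$. Yet $\mathcal E_1\asymp\varepsilon\sqrt d/\log d$, and even $\mathcal E_\infty\gtrsim\varepsilon(\log d)^{1/4}$.
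* **Interaction gives an exponential saving.** Error $O(\varepsilon)$ takes $N\varepsilon^2=\exp(\Theta(\sqrt d))$ in one round, and $N\varepsilon^2=\tilde\Theta(d^2)$ with interaction. Without contamination, one round is already optimal.
* **The round complexity is $\Theta(\log\log d)$.** Fix $\varepsilon>0$ and $\alpha$, and allow polynomially many users. Then $O(\log\log d)$ rounds give error $O(\varepsilon\sqrt{\log\log d})$, while $\frac12\log_5\log d$ rounds cannot give error $\mathrm{polylog}(d)$.

The lower bounds extend to every inlier class containing these Gaussians. We do not determine the power of the logarithm in Theorem 2 or the base of the exponent in Theorem 3, and we make no claims about running time.

### Borrowed ideas

Moment matching along hidden directions comes from [DKS, DF]. Spectral dimension reduction comes from [LRV], and fourth-moment filtering from [DKK16]. Gaussian reweighting is used in [DIKP], and filtering with random sketches of matrix powers in [DKPP]. The log-Sobolev bound on mutual information appears in [ALPC]. Lemma 1 is a variant of the mechanism in [DJW].

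## 2. Tools

The symbol $\|\cdot\|$ denotes the norm of a vector, the operator norm of a matrix, or the total mass of $|\nu|$ for a signed measure $\nu$. The orthogonal projection onto $V$ is $\Pi_V$.

**Polynomials.** If $p$ has degree at most $k$ and $|p|\le1$ on $[-1,1]$, Bernstein's inequality gives
$$|p(z)|\le\big(|z|+\sqrt{1+|z|^2}\big)^k\le e^{k|z|},\qquad z\in\mathbb C.\tag{1}$$

**Gaussian weights.** For $A\succeq0$ let $w_A(y)=e^{-y^\top Ay/2}$. Completing the square and applying Jensen's inequality gives
$$w_A\gamma_\Delta=Z\cdot\mathcal N\big((I+A)^{-1}\Delta,(I+A)^{-1}\big),\qquad Z\ge e^{-(\operatorname{tr}A+\Delta^\top A\Delta)/2}.\tag{2}$$

**Channels.** For an $\alpha$-LDP channel, the density of $Q(dz|x)$ with respect to $Q(dz|0)$ lies in $[e^{-\alpha},e^\alpha]$. Write it as $1+(e^\alpha-1)g_z(x)$, with $|g_z|\le1$. Since $\mathrm{KL}\le\chi^2$ and $e^\alpha(e^\alpha-1)^2\le9\alpha^2$,
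$$\mathrm{KL}(QP\,\|\,QP')\le9\alpha^2\int\Big(\int g_z\,d(P-P')\Big)^2Q(dz|0).\tag{3}$$
In lower bounds we put a prior on the instance and condition on the public randomness.

**The sign test.** Suppose a prior has $\mu=\xi v$, where $\xi$ is a uniform sign independent of $v$, and $\Pr(\delta<\|v\|\le\sqrt d)\ge0.9$. A protocol with error $\delta$ lets someone who knows $v$ recover $\xi$ with probability at least $0.81$.

**Lemma 1 (private queries).** Let $\phi$ map $\mathbb R^d$ into the unit ball of a separable Hilbert space. One round with $n'$ users yields estimates of all the numbers $\mathbb E_P\langle u,\phi(X)\rangle$, linear in $u$. For each fixed $u$ and $t\ge1$, the error is at most $C\|u\|\sqrt{t/(n'\alpha^2)}$ with probability at least $1-e^{-t}$.

*Proof.* Each user draws an isonormal Gaussian process $\zeta$, that is, independent standard normal coordinates. The user then draws a sign $S$ with conditional mean $\tanh(\alpha/2)\|\phi(X)\|\operatorname{sign}\zeta(\phi(X))$ and releases $(\zeta,S)$. This is $\alpha$-LDP. The variable $\sqrt{\pi/2}\coth(\alpha/2)S\zeta(u)$ is unbiased and has absolute value at most $C|\zeta(u)|/\alpha$. It is therefore sub-Gaussian, and we average over the users. ∎

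By a net argument, the error is at most $C\sqrt{(d+t)/(n'\alpha^2)}$ in Euclidean norm when $\phi$ takes values in $\mathbb R^d$. The same bound holds in operator norm when $\phi$ takes values in the symmetric $d\times d$ matrices, with the Frobenius inner product.

**Lemma 2 (spectral step).** Let $(1-\eta)\mathcal N(\nu,bI)+\eta H$, with $\eta\le1/2$, have mean $\bar x$ and covariance $\Sigma$. Suppose the $q$-th largest eigenvalue of $\eta\mathbb E_H xx^\top$ is at most $\lambda$. Let $V$ be spanned by the top $q$ eigenvectors of a symmetric $\hat\Sigma$ with $\|\hat\Sigma-\Sigma\|\le\tau$. Then
$$\|\Pi_{V^\perp}(\bar x-\nu)\|^2\le2\eta(\lambda+2\tau).$$

*Proof.* Put $h=\mathbb E_Hx-\nu$. Then $\bar x-\nu=\eta h$ and
$$\Sigma=(1-\eta)bI+\eta\operatorname{Cov}(H)+\eta(1-\eta)hh^\top .$$
By interlacing, the $(q+1)$-st eigenvalue of $\Sigma$ is at most $(1-\eta)b+\lambda$. Every unit $u\perp V$ therefore has $u^\top\Sigma u\le(1-\eta)b+\lambda+2\tau$. Hence $\eta(1-\eta)\langle u,h\rangle^2\le\lambda+2\tau$. ∎

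The next lemma constructs outliers that cancel low-degree moments.

**Lemma 3 (decoys).** Let $m,k\ge1$ and $\rho>0$. Let $\mathcal B\subset\mathbb R^m$ be the centred ball of radius $6km\sqrt{m\wedge k}\,\rho$. There is a probability measure $\omega$ on $\mathcal B$ with the following property. Suppose a signed measure $\sigma$ has $\sigma(1)=0$ and $|\sigma(y^a)|\le\rho^{|a|}$ for all multi-indices with $1\le|a|\le k$. Then there is a probability measure $D_\sigma$ on $\mathcal B$ such that $\sigma+D_\sigma-\omega$ annihilates all polynomials of degree at most $k$.

*Proof.* By Cauchy's estimate on the circle of radius $1/k$, the $j$-th coefficient of a polynomial as in (1) is at most $(3k)^j$ in absolute value, for $j\ge1$. Rescale and apply Hahn–Banach. This gives signed measures $\lambda_1,\dots,\lambda_k$ on $[-6km\rho,6km\rho]$ with
$$\lambda_j(t^i)=\mathbf 1\{i=j\}\quad(0\le i\le k),\qquad\|\lambda_j\|\le(2m\rho)^{-j}.$$
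Put $\lambda_0=\delta_0$ and $\lambda_a=\bigotimes_i\lambda_{a_i}$. For $|a|\le k$ this measure is supported on $\mathcal B$.

The measure $\sum_{1\le|a|\le k}\rho^{|a|}|\lambda_a|$ has mass at most $(1-\frac1{2m})^{-m}-1\le1$. Add mass at $0$ to make it a probability measure $\omega$. Then $D_\sigma=\omega-\sum_{1\le|a|\le k}\sigma(y^a)\lambda_a$ is nonnegative, has mass one, and has the required moments. ∎

## 3. Lower bounds in Theorems 1 and 2

The bound $\mathcal E_\infty\gtrsim\varepsilon$ is standard, because $\gamma_0$ and $\gamma_{\varepsilon e_1}$ have a common $\varepsilon$-contamination [CGR]. All the other terms come from one family of priors.

Fix $0<u_0\le1/20$, put $\kappa=(1-u_0^2)^{-1/2}$, and draw $\theta\sim\gamma$. For a probability measure $\pi$ on $[-\frac12,\frac12]$, define
$$P^\pi_\theta=\int\mathcal N\big(\kappa u\theta,\ \kappa^2(1-u^2)I\big)\,\pi(du).$$
If $\pi$ has an atom of mass at least $1-\varepsilon$ at $\pm u_0$, this is a contaminated Gaussian with $\mu=\pm\kappa u_0\theta$. Markov's inequality gives $\|\mu\|\le\sqrt d$ with probability at least $0.99$. Bounding the Gaussian density by its maximum gives
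$$\sup_b\Pr\big(\|\theta-b\|\le e^{-11}\sqrt d\big)\le e^{-10d}.\tag{4}$$

Let $|g|\le1$, and let $g_j$ be the degree-$j$ Hermite component of $g(\kappa\,\cdot)$. Write $\pi_j=\int u^jd\pi$. Mehler's formula gives
$$F(\theta):=\int g\,dP^\pi_\theta=\sum_{j\ge0}\pi_jg_j(\theta),\qquad\sum_j\|g_j\|_{L^2(\gamma)}^2\le1.\tag{5}$$

### The term $\varepsilon\sqrt d/\log(e+N\varepsilon^2)$

Apply Lemma 3 with $m=1$ and $\rho=1/(12k)$, so that $\mathcal B=[-\frac12,\frac12]$. Set
$$u_0=\varepsilon\rho,\qquad\sigma_\pm=\tfrac{1-\varepsilon}{\varepsilon}(\delta_{\pm u_0}-\delta_0),\qquad\pi^\pm=(1-\varepsilon)\delta_{\pm u_0}+\varepsilon D_{\sigma_\pm}.$$
Up to degree $k$, both $\pi^+$ and $\pi^-$ have the moments of $(1-\varepsilon)\delta_0+\varepsilon\omega$. Their higher moments differ by at most $4\varepsilon2^{-k}$.

In one round the channels do not depend on $\theta$. By (3) and (5), the KL divergence between the two transcripts, averaged over $\theta$, is at most $144N\varepsilon^24^{-k}$. This is at most $0.02$ for some $k\asymp\log(e+N\varepsilon^2)$. By Pinsker's inequality, the sign cannot be guessed with probability above $0.55$, even given $\theta$. The sign test and (4) give $\mathcal E_1\gtrsim\varepsilon\sqrt d/k$.

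### The remaining terms

Let $I_i$ be the mutual information between $\theta$ and the first $i$ messages. If $I_n\le d$, Fano's inequality and (4) bound the probability of error at most $e^{-11}u_0\sqrt d$ by $(d+\log2)/(10d)<0.2$. Thus
$$I_n\le d\quad\Longrightarrow\quad\text{the protocol has error}\gtrsim u_0\sqrt d.\tag{6}$$

Apply the Gaussian log-Sobolev inequality, $\operatorname{Ent}_\gamma f\le\frac12\mathbb E_\gamma[\|\nabla f\|^2/f]$, to the likelihood of each transcript and integrate. This bounds $I_i$ by half the expected squared norm of the score. The scores of successive messages are martingale differences, so
$$I_i\le5\alpha^2\sum_{l\le i}\mathbb E\int\|\nabla F_{l,z}(\theta)\|^2\,Q_l(dz|0).\tag{7}$$
Here $F_{l,z}$ is (5) for the function $g_z$ of the $l$-th channel $Q_l$, which may depend on earlier messages.

*The privacy term.* For $\pi=\delta_{u_0}$, differentiating the Gaussian density gives $\|\nabla F\|\le2u_0$. So $I_n\lesssim Nu_0^2$. Taking $u_0=c(1\wedge\sqrt{d/N})$ in (6) gives $\mathcal E_\infty\gtrsim\sqrt d\wedge d/\sqrt N$.

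*The fourth-root term for one round.* For $0<t\le\frac12$, take $\pi=(1-\varepsilon)\delta_{u_0}+\varepsilon\delta_{-t}$ with $u_0=\varepsilon t/(1-\varepsilon)$. Then $\pi_1=0$ and $|\pi_j|\le2\varepsilon t^j$ for $j\ge2$. Therefore
$$\mathbb E_\gamma\|\nabla F\|^2=\sum_jj\pi_j^2\|g_j\|_{L^2(\gamma)}^2\le8\varepsilon^2t^4.\tag{8}$$
For one round, (7) now gives $I_n\lesssim N\varepsilon^2t^4$. If $N\varepsilon^2\ge d$, choose $t^4=cd/(N\varepsilon^2)$ to obtain $\mathcal E_1\gtrsim(\varepsilon^2d^3/N)^{1/4}$. Otherwise this term is at most $d/\sqrt N$.

*The fourth-root term for unlimited rounds.* Keep the same $\pi$. Differentiating the Gaussian density twice gives $\|\nabla^2F\|\le C\pi_2\le C\varepsilon t^2$. So $\|\nabla F\|$ is $C\varepsilon t^2$-Lipschitz. By (8) and Gaussian concentration,
$$\mathbb E_\gamma\exp\big(\|\nabla F\|^2/(C\varepsilon^2t^4)\big)\le2.$$
Apply the Donsker–Varadhan inequality to the posterior of $\theta$ after $l-1$ messages. It bounds the $l$-th expectation in (7) by $C\varepsilon^2t^4(1+I_{l-1})$. By induction, $1+I_n\le\exp(CN\varepsilon^2t^4)$.

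If $N\varepsilon^2\ge\log(1+d)$, choose $t^4=c\log(1+d)/(N\varepsilon^2)$ and use (6). Otherwise the claimed term is $O(d/\sqrt N)$. ∎

## 4. Lower bound in Theorem 3

We place the mean at the end of a chain of random subspaces. Each subspace carries decoys that hide the next one, so each round reveals at most one more link. We first show that a query chosen before a subspace is drawn sees only low-degree moments in that subspace.

**Lemma 4.** Let $m\ge2$, and let $\Theta$ be an $m\times m'$ matrix with independent $\mathcal N(0,\frac1{9m})$ entries. Let $\nu$ be a signed measure on $\{\|y\|\le m^{1/4}\}\subset\mathbb R^{m'}$ that annihilates polynomials of degree at most $k$, with $k$ even. If $|g|\le1$ and $h(x)=\int g\,d\gamma_x$, then
$$\mathbb E\Big(\int h(\Theta y)\,\nu(dy)\Big)^2\le2^{-k}\|\nu\|^2.$$

*Proof.* Let $\Gamma$ be the $2\times2$ Gram matrix of $y,y'$, divided by $9m$. Then $\|\Gamma\|<1/(4\sqrt m)$ and
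$$\mathbb E\,h(\Theta y)h(\Theta y')=\Psi(\Gamma):=\int g(x)g(x')\,d\mathcal N\big(0,(I_2+\Gamma)\otimes I_m\big).$$
Diagonalise $\Gamma$. The density defining $\Psi(s\Gamma)$ becomes a product of $2m$ univariate Gaussian densities, each with a variance $v=1+s\lambda$, where $\lambda$ is an eigenvalue of $\Gamma$.

These densities extend holomorphically to complex $|s|\le4$, where $|v-1|\le m^{-1/2}$. Each has $L^1$ norm $(|v|/\operatorname{Re}v)^{1/2}\le(1-1/m)^{-1/4}$. Thus $|\Psi(s\Gamma)|\le(1-1/m)^{-m/2}\le2$ on that disc.

By Cauchy's estimate, $\Psi(\Gamma)$ is within $2\sum_{j>k/2}4^{-j}\le2^{-k}$ of its Taylor polynomial of degree $k/2$ in $\Gamma$. That polynomial has degree at most $k$ in $y$. Integrating against $\nu\otimes\nu$ proves the lemma. ∎

**Parameters.** Take an even $k\asymp\log(e+N)$ with $2^k\ge10^5N$. Put
$$b=12k^{3/2},\qquad L=b^{-5/4}d^{\,5^{1-r}/4}\gtrsim d^{\,5^{-r}}/k^2.$$
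If $L<1$, the claim follows from $\mathcal E_r\gtrsim\varepsilon$. Otherwise set $m_0=d$, $m_r=1$, $R_{r+1}=L$, $R_r=bL$, and
$$m_j=\lceil R_{j+1}^4\rceil,\qquad R_j=bR_{j+1}^5\qquad(j=r-1,\dots,1).$$
Then $b^{1/4}R_1=(b^{5/4}L)^{5^{r-1}}=d^{1/4}$. Hence, for $1\le j\le r$,
$$6k^{3/2}m_jR_{j+1}\le R_j\le m_{j-1}^{1/4}.\tag{9}$$

**The prior.** Draw independent matrices $\Theta_j$ of size $m_{j-1}\times m_j$ as in Lemma 4, each conditioned on $\|\Theta_j\|\le1$. By the standard Gaussian operator norm bound, each conditioning event has probability at least $1/2$. Put $U_0=I$ and $U_j=\Theta_1\cdots\Theta_j$, so that $U_r$ is a vector in $\mathbb R^d$. For an independent uniform sign $\xi$, set
$$\mu=\xi(\varepsilon L/r)U_r.$$

For fixed $v$, we have $\Pr(\|\Theta_jv\|<\|v\|/6)\le2e^{-m_{j-1}/4}$. Also $m_{r-1}\ge12^4$ and $m_{j-1}\ge2m_j$. So, with probability at least $0.9$,
$$\varepsilon L/(r6^r)\le\|\mu\|\le\sqrt d.\tag{10}$$

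Write $A\nu$ for the image of a measure $\nu$ under a matrix $A$. Let $\omega_j$ be the measure of Lemma 3 with $(m,\rho)=(m_j,R_{j+1})$. The lemma applies to
$$\sigma_j=\Theta_{j+1}\omega_{j+1}-\delta_0\quad(j<r),\qquad\sigma_r=\tfrac{r(1-\varepsilon)}\varepsilon(\delta_{\xi\varepsilon L/r}-\delta_0).$$
Put $D_j=D_{\sigma_j}$ and $\nu_j=\sigma_j+D_j-\omega_j$. By (9), $\nu_j$ satisfies the hypotheses of Lemma 4 with $m=m_{j-1}$. It depends only on $\Theta_{j+1}$, or only on $\xi$ when $j=r$. Moreover, $\frac\varepsilon r\sum_j\|\nu_j\|\le8$.

Define probability measures
$$\pi_t=\Big(1-\frac{t\varepsilon}r\Big)\delta_0+\frac\varepsilon r\Big(\sum_{j<t}U_jD_j+U_t\omega_t\Big)\quad(1\le t\le r),$$
$$\pi_{r+1}=(1-\varepsilon)\delta_\mu+\frac\varepsilon r\sum_{j\le r}U_jD_j.$$
Let $P_t=\pi_t*\gamma$. The true distribution is $P=P_{r+1}$, which is an $\varepsilon$-contamination of $\gamma_\mu$. Subtracting gives
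$$\pi_{j+1}-\pi_j=\tfrac\varepsilon rU_j\nu_j\qquad(1\le j\le r).\tag{11}$$

**An ideal run.** Run the protocol with the users of round $t$ sampling from $P_t$ instead of $P$. The law $P_t$ depends only on $\Theta_1,\dots,\Theta_t$. Consequently the ideal transcript is independent of $\xi$ given the matrices. Also, the channels in round $t$ are functions of $\Theta_1,\dots,\Theta_{t-1}$ and independent noise.

Let $g=g_z$ belong to such a channel, let $h(x)=\int g\,d\gamma_x$, and fix $j\ge t$. Then $\Theta_j$ is independent of $(g,U_{j-1},\nu_j)$. Since $U=U_{j-1}$ has norm at most one, we can write
$$h(Ux)=\int g'\,d\gamma_x,\qquad g'(x)=\mathbb E_{Z\sim\gamma}\,g\big(Ux+(I-UU^\top)^{1/2}Z\big),$$
with $|g'|\le1$. Lemma 4, with a factor $2$ for the conditioning, gives
$$\mathbb E\Big(\int h\,d(U_j\nu_j)\Big)^2\le2^{1-k}\|\nu_j\|^2.$$
By (11) and Minkowski's inequality, $\mathbb E(\int g\,d(P-P_t))^2\le128\cdot2^{-k}$.

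Now apply (3) and the chain rule, conditionally on $\xi$ and the matrices. The expected KL divergence from the ideal transcript to the true one is at most $1152N2^{-k}\le0.02$. So in the true run, $\xi$ cannot be guessed with probability above $0.6$, even given the matrices. The sign test and (10) give $\mathcal E_r\gtrsim\varepsilon L/(r6^r)\gtrsim\varepsilon L/7^r$. ∎

## 5. Upper bound in Theorem 1

If $N\le Cd$, output $0$. Otherwise split the users into two halves. The first half estimates $\mu$ outside a low-dimensional subspace. The second half releases features from which the analyst can later evaluate approximate sign functions in that subspace. Neither half's channel depends on the other's messages.

### First half

Let $w=w_{I/d}$ and $\beta=d/(d+1)$. By (2), $\mathbb E_Pw\ge1/4$ and
$$wP/\mathbb E_Pw=(1-\eta)\mathcal N(\beta\mu,\beta I)+\eta H,\qquad\eta\le4\varepsilon.$$
Since $w\|x\|^2\le d$, we have $\eta\mathbb E_H\|x\|^2\le4\varepsilon d$. The mean $\bar x$ of this mixture satisfies $\|\bar x-\beta\mu\|\le8\varepsilon\sqrt d$.

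Apply Lemma 1 to $w$, $wx/\sqrt d$ and $wxx^\top/d$, on three subgroups. With probability at least $0.95$, this gives $\bar x$ to error $Cd/\sqrt N$ and the covariance to operator error $Cd^{3/2}/\sqrt N$. Let $\tilde\mu$ be the estimate of $\bar x$ divided by $\beta$. Then $\|\tilde\mu-\mu\|\lesssim\varepsilon\sqrt d+d/\sqrt N$.

If $N\varepsilon^2\le C_1d$, for a large constant $C_1$, output $\tilde\mu$. Otherwise $\|\tilde\mu-\mu\|\le C_2\varepsilon\sqrt d$. Let $\ell$ be the largest odd integer at most $\sqrt d\wedge c_1\log(N\varepsilon^2)$. Here $c_1$ is small, and $C_1$ is large enough that $\ell$ exists. Lemma 2, with $q=\ell^2$ and $\lambda=4\varepsilon d/\ell^2$, gives a subspace $V$ of dimension $\ell^2$ with
$$\|\Pi_{V^\perp}(\tilde\mu-\mu)\|\lesssim\frac{\varepsilon\sqrt d}\ell+\Big(\frac{\varepsilon^2d^3}N\Big)^{1/4}+\frac d{\sqrt N}.\tag{12}$$

### Second half

Let $\phi$ be the feature map of the Gaussian kernel, so that $\langle\phi(x),\phi(y)\rangle=e^{-\|x-y\|^2/2d}$. The second half applies Lemma 1 to the unit vector $\bigoplus_{j\ge1}2^{-j/2}\phi(x)^{\otimes j}$.

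For a unit vector $v$ and $a\in\mathbb R^d$, the vector $u=\sqrt d\,\partial_v\phi(a)$ has norm one, and
$$f_{a,v}(x):=\langle u,\phi(x)\rangle=\frac{\langle v,x-a\rangle}{\sqrt d}e^{-\|x-a\|^2/2d}.$$

Let $T_\ell$ be the Chebyshev polynomial, and define the odd polynomial
$$p(s)=\frac1{2\ell}\int_0^s\frac{T_\ell(t)^2}{t^2}\,dt=\sum_{j=1}^{2\ell-1}p_js^j.$$
On $[-1,1]$ the integrand equals $\sin^2(\ell\arcsin t)/t^2$. It is at most $\ell^2\wedge t^{-2}$, and it is at least $4\ell^2/\pi^2$ when $|t|\le1/\ell$. Hence, on $[0,1]$,
$$\tfrac15(\ell s\wedge1)\le p(s)\le1,\qquad0\le p'\le\ell.\tag{13}$$

The function $p\circ f_{a,v}$ is represented by $\bigoplus_j2^{j/2}p_ju^{\otimes j}$. By Parseval's identity on $|z|=\sqrt2$ and (1), this vector has norm at most $e^{3\ell}$.

Let $v$ range over a $\frac12$-net of the unit sphere of $V$, of size at most $5^{\ell^2}$. Let $a=\tilde\mu+tv$, where $t$ ranges over $O(\ell)$ grid points of mesh at most $\varepsilon\sqrt d/\ell$ in $[-C_2\varepsilon\sqrt d,C_2\varepsilon\sqrt d]$. These choices are independent of the second half's messages. With probability at least $0.95$, all the numbers $\mathbb E_P\,p(f_{a,v})$ are therefore estimated within $C\ell e^{3\ell}/\sqrt N\le\varepsilon$.

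Put $\Delta=\langle v,\mu-a\rangle$. We claim that
$$c\Big(\frac{\ell|\Delta|}{\sqrt d}\wedge1\Big)\le\big|\mathbb E_{\gamma_\mu}p(f_{a,v})\big|\le\frac{\ell|\Delta|}{\sqrt d}.\tag{14}$$

To prove this, note that $\|\mu-a\|\le\sqrt d$ because $\varepsilon_0$ is small. Under $\gamma_\mu$, the variable $Y=\langle v,X-a\rangle\sim\mathcal N(\Delta,1)$ is independent of $\Xi=e^{-\|\Pi_{v^\perp}(X-a)\|^2/2d}$. Markov's inequality gives $\Pr(\Xi\ge e^{-2})\ge1/2$. The expectation in (14) equals $\mathbb E\psi(Y)$, where
$$\psi(y)=\mathbb E\,p\big(\Xi\,ye^{-y^2/2d}/\sqrt d\big).$$
This function is odd and $(\ell/\sqrt d)$-Lipschitz, which gives the upper bound.

By (13), $\psi$ is nonnegative for $y\ge0$ and at least $c(\ell y/\sqrt d\wedge1)$ on $[0,3\sqrt d]$. By symmetry assume $\Delta\ge0$. Then
$$\mathbb E\psi(Y)=\frac1{\sqrt{2\pi}}\int_0^\infty\psi(y)e^{-(y-\Delta)^2/2}(1-e^{-2y\Delta})\,dy.$$
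Restricting to $[\Delta+1,\Delta+2]$ and using $\ell\le\sqrt d$ gives the lower bound in (14).

Outliers contribute at most $\varepsilon$ to each expectation. So for each $v$, the grid point nearest to $\langle v,\mu-\tilde\mu\rangle$ has an estimate of absolute value at most $3\varepsilon$. Choose any grid point $t_v$ with that property. By (14),
$$|t_v-\langle v,\mu-\tilde\mu\rangle|\lesssim\varepsilon\sqrt d/\ell.$$
Let $z\in V$ minimise $\max_v|t_v-\langle v,z\rangle|$. The net property gives $\|z-\Pi_V(\mu-\tilde\mu)\|\lesssim\varepsilon\sqrt d/\ell$. Output $\tilde\mu+z$. Together with (12), this proves Theorem 1. ∎

## 6. Upper bound in Theorem 3

We reduce the dimension from $m$ to $\sqrt m$ in $49$ rounds, at the cost of error $O(\varepsilon)$ in the discarded directions. The main step filters fourth moments until the outliers' second moment is close to a multiple of the identity in Frobenius norm. It then has few large eigenvalues.

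We use $\mathrm{poly}(d)$ scalar queries, each bounded by $\mathrm{poly}(d)$. Since $N\varepsilon^2\ge(2d)^C$, Lemma 1 answers all of them within $\varepsilon d^{-20}$ with probability at least $0.9$. Assume this event.

Work in a subspace of dimension $m\ge m_*$, where $m_*$ is a large constant. Put $L=\log m$ and $b=m^{1/16}$. We use two one-round operations on a subspace $W$ of it.

**(M) Coordinatewise estimation.** We can find $a\in W$ with $\|a-\Pi_W\mu\|\le C\varepsilon\sqrt{\dim W}$.

For each vector $e$ of an orthonormal basis, query $\mathbf 1\{\langle e,x\rangle\le t\}$ at the integers $|t|\le\sqrt d+1$. Each answer is within $2\varepsilon$ of $\Phi(t-\langle e,\mu\rangle)$, where $\Phi$ is the normal distribution function. Some answer lies in $[\frac14,\frac34]$. Inverting $\Phi$ at any such answer gives $\langle e,\mu\rangle$ within $C\varepsilon$. This operation works in every dimension.

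**(T) Trimmed moments.** Put $y=\Pi_Wx-a$ and $\Delta=\Pi_W\mu-a$, and suppose $\|\Delta\|\le\varepsilon m$. Let $S\subset\{\|y\|\le m^2\}$ satisfy $\gamma_{t\Delta}(S^c)\le m^{-100}$ for all $t\in[0,1]$. Then for every monomial $g(y)$ of degree at most four, we can estimate
$$(1-\varepsilon)\mathbb E_{\gamma_\Delta}g+\varepsilon\mathbb E_G[g\mathbf 1_S]$$
within $\varepsilon m^{-15}$.

To do so, query $g\mathbf 1_S$ and add the known number $(1-\varepsilon)\mathbb E_\gamma[g\mathbf 1_{S^c}]$. Hölder's inequality controls the bias:
$$\Big|\frac d{dt}\mathbb E_{\gamma_{t\Delta}}[g\mathbf 1_{S^c}]\Big|\le\|\Delta\|\,\|g\|_{L^4(\gamma_{t\Delta})}\,\gamma_{t\Delta}(S^c)^{1/4}\le C\varepsilon m^{-20}.$$
The first and second moments so obtained are those of the mixture in which outliers outside $S$ are moved to $0$. Lemma 2 applies to that mixture with $\tau=\varepsilon$.

**Step 1: a pilot estimate (31 rounds).** Start with $W$ equal to the whole $m$-dimensional space. While $m'=\dim W>b$, apply (M), and then (T) with $S=\{\|y\|^2\le Cm'L\}$.

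The outliers' second moment, weighted by $\varepsilon$, has trace at most $C\varepsilon m'L$. So Lemma 2 applies with $q=\lfloor m'/b\rfloor$ and $\lambda=C\varepsilon bL$. It estimates $\mu$ within $C\varepsilon\sqrt{bL}$ on the complement in $W$ of a $q$-dimensional subspace. Replace $W$ by that subspace.

After at most $15$ iterations, finish with (M). This gives a point $a$ with
$$\|\Delta\|\le\varepsilon\kappa,\qquad\kappa=C\sqrt{bL}.$$

**Step 2: fourth-moment filtering (17 rounds).** Centre at $a$, and put $F(y)=yy^\top-I$, a vector in the $m^2$-dimensional Frobenius space $W_0$. Let $U\in W_0$ be a unit vector, let $z\sim\gamma$, and let $t\in[0,1]$. The three terms of
$$\langle U,F(z+t\Delta)\rangle=\langle U,F(z)\rangle+t\langle(U+U^\top)\Delta,z\rangle+t^2\Delta^\top U\Delta$$
are orthogonal in $L^2$. Therefore
$$\mathbb E_\gamma\langle U,F\rangle^2\le2,\qquad0\le\mathbb E_{\gamma_{t\Delta}}\langle U,F\rangle^2-\mathbb E_\gamma\langle U,F\rangle^2\le5\varepsilon\kappa^4.\tag{15}$$

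For $i=0,\dots,16$, having chosen $W_0\supset\dots\supset W_i$, let
$$S_i=\big\{y:\ \|\Pi_{W_l}F(y)\|_F^2\le C\kappa^4L^2\dim W_l\ \text{ for all }l\le i\big\}.$$
Gaussian hypercontractivity bounds the $L^q$ norm of a sum of squares of quadratics by $(2q)^2$ times its mean. Taking $q=101L$ and using (15), we see that $S_i$ meets the requirements of (T).

By (T) and (15), subtracting the known form $(1-\varepsilon)\mathbb E_\gamma\langle U,F\rangle^2$ lets us estimate the quadratic form
$$\mathcal T_i(U)=\mathbb E_G[\mathbf 1_{S_i}\langle U,F\rangle^2],\qquad U\in W_i,$$
to operator error $6\kappa^4$. Its trace is at most $C\kappa^4L^2\dim W_i$.

Let $W_{i+1}$ be spanned by the top $\lfloor\dim W_i/b^2\rfloor$ eigenvectors of the estimate. Then $\mathcal T_i(U)\le C\kappa^4L^2b^2$ for unit $U\in W_i\cap W_{i+1}^\perp$. Since $\dim W_0=b^{32}$, we have $W_{17}=\{0\}$.

Put $S=S_{16}$. Cauchy–Schwarz on each of these $17$ orthogonal blocks gives
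$$\|\mathbb E_G[\mathbf 1_SF]\|_F^2\le C\kappa^4L^2b^2\le Cm^{1/4}L^4<\lfloor\sqrt m\rfloor.$$

**Step 3: reduction (one round).** It follows that $\mathbb E_G[\mathbf 1_Syy^\top]=G(S)I+\mathbb E_G[\mathbf 1_SF]$ has fewer than $\lfloor\sqrt m\rfloor$ eigenvalues above $2$. Apply (T) and Lemma 2 with $q=\lfloor\sqrt m\rfloor$ and $\lambda=2\varepsilon$. This estimates $\mu$ within $C\varepsilon$ outside a subspace of dimension at most $\sqrt m$.

Repeat the three steps $J=\lfloor(r-1)/49\rfloor$ times, stopping early if the dimension falls below $m_*$. Finish with (M). The errors lie in orthogonal subspaces, so the total is at most
$$C\varepsilon\big(\sqrt J+\sqrt{m_*}+d^{\,2^{-J-1}}\big).$$
Since $J+1\ge r/49$, Theorem 3 follows. ∎

## 7. Upper bound in Theorem 2

**Proposition 5.** Let $C_0\varepsilon\le\rho\le\sqrt d$, where $C_0$ is a large constant, and let $0<p\le1/2$. Given $a$ with $\|\mu-a\|\le\rho$, one can find $a'$ with $\|\mu-a'\|\le\rho/2$, with probability at least $1-p$, using $Cd^2\log^C(2d/p)/(\alpha\rho)^2$ users.

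This implies Theorem 2. For a target error $\delta\ge C_0\varepsilon$, start at $a=0$ and $\rho=\sqrt d$, and halve until $\rho\le\delta$. The $j$-th call from the end has $\rho\ge2^{j-1}\delta$. Give it failure probability $2^{-j}/10$. The total number of users is at most $Cd^2\log^C(2d)/(\alpha\delta)^2$.

### Reduction to finding a weight

Put $y=x-a$ and $\Delta=\mu-a$. Regard $P$ and $G$ as laws of $y$, and let $P^{s},G^{s}$ be their symmetrisations under $y\mapsto-y$. The symmetrisation of $\gamma_\Delta$ has density $e^{-\|\Delta\|^2/2}\cosh\langle\Delta,y\rangle\ge e^{-\rho^2/2}$ with respect to $\gamma$. Hence
$$\Lambda:=P^{s}-(1-\varepsilon)e^{-\rho^2/2}\gamma\ \ge\ \varepsilon G^{s}.$$
So $\Lambda$ is a nonnegative measure, and its mass is at most $\eta:=1\wedge2\rho$. Because $\gamma$ is known, Lemma 1 estimates $\int f\,d\Lambda$ for any bounded even $f$.

Define
$$B(A)=\int w_A(y)\,yy^\top d\Lambda(y).$$
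This matrix is positive semidefinite and decreasing in $A$. Estimating all of it would take too many users. The next lemma makes it small using only polylogarithmically many matrix–vector products.

**Lemma 6.** Suppose $A_0\succeq I/d$, $\|B(A_0)\|\le\lambda$ and $\eta\le\lambda\le2d$. With $Cd^2\log^C(2d/p)/(\alpha^2\eta\lambda)$ users, one can find $A\succeq A_0$ such that, with probability at least $1-p$,
$$\operatorname{tr}(A-A_0)=200\eta/\lambda,\qquad\|B(A)\|\le\lambda/2.$$

*Proof of Proposition 5.* Put $s=1\vee\rho$ and $\lambda_*=200\eta s^2$. Start at $A=I/d$, for which $\|B(A)\|\le\eta d$. Let $i\ge0$ be the least integer with $2^i\lambda_*\ge\eta d$. Apply Lemma 6 with $\lambda=2^i\lambda_*,\dots,2\lambda_*$, dividing failure probability $p/2$ among these $O(\log 2d)$ calls.

Since $\eta\lambda_*\ge\rho^2$, the number of users is within budget. We obtain
$$\operatorname{tr}(A-I/d)\le s^{-2},\qquad\|B(A)\|\le\lambda_*\le C(\rho+\rho^2).$$
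In particular, $\operatorname{tr}A\le2$ and $\Delta^\top A\Delta\le2$. By (2), $\mathbb E_Pw_A\ge c$ and
$$(I+A)\frac{\mathbb E_P[w_Ay]}{\mathbb E_Pw_A}-\Delta=\frac{\varepsilon\,\mathbb E_G[w_A((I+A)y-\Delta)]}{\mathbb E_Pw_A}.$$

Since $\varepsilon\mathbb E_G[w_Ayy^\top]\preceq B(A)$, Cauchy–Schwarz bounds the norm of the right side by $C\sqrt{\varepsilon(\rho+\rho^2)}+C\varepsilon\rho$. This is at most $\rho/4$ when $C_0$ is large and $\varepsilon_0$ is small.

Finally, $\|w_Ay\|\le\sqrt d$. By Lemma 1, $Cd^2\log(2/p)/(\alpha\rho)^2$ users estimate the first term on the left within $\rho/4$, with probability at least $1-p/2$. Add that estimate to $a$. ∎

### Proof of Lemma 6

Choose an integer $T\asymp\log(2d)$ with $2^T\ge7Td$. Put
$$\kappa=\tfrac1{100},\quad h=\frac{200\eta}{\lambda T},\quad\ell=C_4\log^2(2d/p),\quad J=\lceil C\ell\rceil,\quad K=(C_3d\ell/p)^4.$$
Take $C_3$ large. Then take $C_4$ so large that $T\le\ell$ and $K^Te^{-\ell}\le1$. Thus $\beta_t:=K^te^{-\ell}\le1/K$ for $t<T$. Write $\|y\|_M^2=y^\top My$.

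**The procedure.** We construct samplers whose outputs approximate $\mathcal N(0,M_t)$, starting with $M_0=\kappa I/d$. At step $t=0,\dots,T-1$, run the level-$t$ sampler $J$ times with fresh users, obtaining $u_1,\dots,u_J$. Set
$$\hat M_t=\frac1J\sum_iu_iu_i^\top,\qquad\theta_t=\operatorname{tr}\hat M_t,\qquad A_{t+1}=A_t+h\hat M_t/\theta_t .$$
The output is $A_T$, which has the required trace. For the analysis only, define
$$B_{t+1}=B(A_{t+1})/\lambda,\qquad M_{t+1}=B_{t+1}M_tB_{t+1}/\theta_t+\kappa I/d.\tag{16}$$
Then $I\succeq B_1\succeq\dots\succeq B_T\succeq0$.

The level-$0$ sampler draws from $\mathcal N(0,M_0)$. The level-$(t+1)$ sampler first obtains a fresh output $u$ of level $t$. It forms the even function
$$f_u(y)=w_{A_{t+1}}(y)\,y\langle y,u\rangle/\sqrt{\theta_t},$$
which satisfies $\lambda^{-1}\int f_u\,d\Lambda=B_{t+1}u/\sqrt{\theta_t}$. It replaces $f_u$ by zero wherever $\|f_u\|>H:=C\sqrt{d\ell/h}$, and estimates the resulting normalised integral by Lemma 1. It outputs the estimate plus an independent $\mathcal N(0,\kappa I/d)$ vector.

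Put $\zeta=\sqrt{\kappa/d}/(20T)$. Give each such query
$$\frac{CH^2\ell}{(\alpha\lambda\zeta)^2}\asymp\frac{d^2\ell^2T^3}{\alpha^2\eta\lambda}$$
users. Its estimation error in any fixed unit direction is then at most $\zeta$, except with probability $e^{-\ell}$. There are at most $JT^2$ queries, so the number of users is as claimed.

**Accuracy of the samplers.** We show that, with probability at least $1-p$, the following hold for all $t<T$.

* $(a_t)$ Conditionally on the history, a fresh level-$t$ output $u$ can be coupled with $g\sim\mathcal N(0,M_t)$ so that, for each fixed $y$,
$$\Pr\Big(|\langle y,u-g\rangle|>\tfrac t{10T}\|y\|_{M_t}\Big)\le\beta_t.$$
* $(b_t)$ We have $\frac12\operatorname{tr}M_t\le\theta_t\le2\operatorname{tr}M_t$. The set $Y_t=\{y:\|y\|^2_{\hat M_t}<\frac12\|y\|^2_{M_t}\}$ has $\Lambda(Y_t)\le4TJ\beta_t\eta/p$.

Statement $(a_0)$ is immediate. Assume $(a_t)$. By $\chi^2$ concentration, for each fixed $y$,
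$$\tfrac12\|y\|_{M_t}^2\le\|y\|_{\hat M_t}^2\le2\|y\|_{M_t}^2$$
except with probability $2J\beta_t$. Apply this to the $d$ coordinate vectors, and apply Fubini's theorem and Markov's inequality to $\Lambda(Y_t)$. It follows that $(b_t)$ fails with probability at most $2dJ\beta_t+p/(2T)\le p/T$.

Now assume $(a_t)$ and $(b_t)$. For fixed $y$, we have $|\langle y,u\rangle|\le C\sqrt\ell\,\|y\|_{M_t}$ except with probability $2\beta_t$. If also $y\notin Y_t$, then $A_{t+1}\succeq I/d+h\hat M_t/\theta_t$ gives
$$\|f_u(y)\|\le\|y\|e^{-\|y\|^2/2d}\cdot C\sqrt{\ell/\theta_t}\,\|y\|_{\hat M_t}e^{-h\|y\|_{\hat M_t}^2/2\theta_t}\le H.$$
Hence $\mathbb E\,\Lambda(\|f_u\|>H)\le6TJ\beta_t\eta/p$.

The same tail bound on the coordinate vectors gives $\|u\|^2\le C\ell\theta_t$, except with probability $2d\beta_t$. In that case $\sup\|f_u\|\le Cd\sqrt\ell$. Since $\eta\le\lambda$, Markov's inequality shows that truncation changes $\lambda^{-1}\int f_u\,d\Lambda$ by more than $\zeta$ with probability at most
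$$2d\beta_t+Cd^{3/2}\sqrt\ell\,T^2J\beta_t/p\le K\beta_t/2.$$

Couple the new output $u'$ with $g'$, defined as $B_{t+1}g/\sqrt{\theta_t}$ plus the same added Gaussian vector. Then $g'\sim\mathcal N(0,M_{t+1})$. Except with probability $\beta_t+e^{-\ell}+K\beta_t/2\le\beta_{t+1}$,
$$|\langle y,u'-g'\rangle|\le\frac t{10T}\frac{\|B_{t+1}y\|_{M_t}}{\sqrt{\theta_t}}+2\zeta\|y\|\le\frac{t+1}{10T}\|y\|_{M_{t+1}},$$
where the last step uses (16). This is $(a_{t+1})$, and the induction is complete.

**The traces stay small.** Assume all the $(b_t)$. Use $B_{t+1}^2\preceq B_{t+1}$ in (16), and split the integral defining $B_{t+1}$ at $Y_t$. This gives
$$\operatorname{tr}M_{t+1}\le\kappa+\frac2{\lambda\theta_t}\int w_{A_{t+1}}\|y\|_{\hat M_t}^2\,d\Lambda+\frac{2d\Lambda(Y_t)}\lambda.$$
The last term is at most $\kappa$. The inequality $x\le e^x-1$ gives
$$w_{A_{t+1}}\|y\|_{\hat M_t}^2/\theta_t\le\frac2h(w_{A_t}-w_{A_{t+1}}),$$
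so the integrals telescope:
$$\sum_{t=0}^T\operatorname{tr}M_t\le\kappa+2\kappa T+\frac{4\eta}{\lambda h}\le\frac T{16}.$$

By $(b_t)$ and the AM–GM inequality, $\prod_{t<T}\theta_t\le8^{-T}$. Put $U=B_T\cdots B_1$. From (16), $M_T\succeq8^T(\kappa/d)UU^\top$. Therefore
$$\|U\|^2\le8^{-T}\frac{dT}{16\kappa}\le4^{-T}.\tag{17}$$

**Monotonicity.** We claim that $\|U\|\ge\|B_T\|^T$. Start from a top eigenvector of $B_T$ and apply $B_T,B_{T-1},\dots,B_1$ in that order, which is to apply $U^\top$.

Multiplying a vector by a positive semidefinite matrix does not decrease its Rayleigh quotient for that matrix. Passing from $B_t$ to $B_{t-1}\succeq B_t$ does not decrease it either. So before each multiplication the Rayleigh quotient is at least $\|B_T\|$, and each multiplication scales the norm by at least $\|B_T\|$.

This proves the claim. With (17) it gives $\|B_T\|\le1/2$, which proves Lemma 6 and Theorem 2. ∎
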